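\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}%
\textbf{(\thetheorem)}\ }

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\newcommand{\uHom}{\mathop{\underline{\mathrm{Hom}}}\nolimits}
\newcommand{\uExt}{\mathop{\underline{\mathrm{Ext}}}\nolimits}
\newcommand{\uGamma}{\underline{\Gamma}}
\newcommand{\uH}{\underline{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal O}
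\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bP}{\mathbb P}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}

\title{A short proof of equivariant Matlis and local duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, in the original generality, of the local duality and
Matlis duality theorems of Hashimoto and Ohtani for schemes with a group
action. It uses Fitting ideals and one injective resolution, and does not
assume the classical form of either theorem.
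\end{abstract}

\section{Introduction}

This paper returns to the two duality theorems of Hashimoto and Ohtani
\cite{HO2}, and proves them by a more elementary argument.

The model is the graded case. If $A$ is a $d$-dimensional Cohen--Macaulay
algebra, positively graded and finitely generated over a field, with
irrelevant ideal $\fM$ and graded canonical module $\omega_A$, then
\[
H^i_{\fM}(M)\cong\Ext_A^{d-i}(M,\omega_A)^\vee
\]
for every finite graded module $M$, where $(?)^\vee$ is the graded dual;
see \cite{GW} and \cite[Theorem~3.6.19]{BH}. A grading is an action of
$\mathbb G_m$, and \cite{HO2} allows other group schemes.

For the rest of the introduction, let $G$ be a group scheme acting on a
noetherian scheme $X$, with $G\times X\to X$ flat of finite type. Suppose
that $X$ has a unique minimal nonempty $G$-stable closed subscheme $Y$, with
ideal $\cI$, and a $G$-normalized $G$-dualizing complex $\bI$. The $G$-sheaf
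of Matlis is $\cE=\uH^0_Y(\bI)$. Local duality \cite[Theorem~4.18]{HO2}
says that, for every complex $\bF$ with coherent equivariant cohomology,
bounded or not, a canonical map
\[
\mathfrak d:R\uGamma_Y\bF\longrightarrow R\uHom(R\uHom(\bF,\bI),\cE)
\]
is an isomorphism, and that it yields
$\uH^i_Y(\bF)\cong\uHom(\uExt^{-i}(\bF,\bI),\cE)$. Matlis duality
\cite[Theorem~4.17]{HO2} says that $\uHom(?,\cE)$ is an exact duality on the
equivariant modules of finite length. These are Theorems~\ref{local.thm}
and~\ref{matlis.thm} below.

The proof in \cite{HO2}, the only one we know in this generality, combines
biduality with two further inputs. We keep this outline and change the
treatment of both inputs.

The first is an isomorphism $\fH$ that interchanges $R\uGamma_Y$ and
$R\uHom$. It is obtained there, in a more general form, from a series of
commutative diagrams in closed categories. In the case needed for duality,
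its source and target are represented by the same complex, and $\fH$ is the
identity map.

The second is the acyclicity of $\cE$. It is obtained there by passing to a
generic point of $Y$. This uses a Matijevic--Roberts type theorem from
\cite{HM}, flat base change for local cohomology on diagrams from
\cite{HO1}, and the classical local and Matlis dualities. We need none of
these. Fitting ideals show that a coherent equivariant sheaf on $Y$ is
locally a sum of copies of $\cO_Y$. So the normalization of $\bI$, which
says that $\uExt^p(\cO_Y,\bI)=0$ for $p\ne0$, gives the same vanishing for
all such sheaves. Extensions and a direct limit then give
\[
\uExt^p(\cM,R\uGamma_Y\bI)=\varinjlim_n\uExt^p(\cM/\cI^n\cM,\bI)=0
\qquad(p\ne0)
\]
for every coherent equivariant $\cM$. Both theorems follow from this formula
and biduality.

The individual ingredients are not new. The stability of Fitting ideals is
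in \cite[Proposition~1.1]{Skryabin} and \cite[section~2]{HM}, and freeness
over $A/\fM$ is a basic tool for graded rings \cite{GW}, \cite{BH}. For
ordinary schemes, the method of building a dualizing module from modules of
finite length, and the description of $\Ext$ with supports as a limit, go
back to Grothendieck \cite[Expos\'es~IV and~VI]{SGA2}; see also
\cite[chapter~V]{RD}, and \cite{AJL} for duality along any closed subscheme.
An equivariant limit formula appears in \cite[Lemma~3]{Bez}. Recently Noden
\cite{Noden} proved Matlis and local duality through Serre functors, for a
reductive group in characteristic zero acting on an affine scheme of finite
type with one closed orbit. His Matlis duality is not confined to finite
length, but his argument uses linear reductivity.

Section~2 fixes notation, lists the results we quote, and derives
equivariant biduality from biduality on a scheme. Section~3 deals with
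$\fH$. In section~4 we prove the vanishing formula and the two theorems.
Section~5 illustrates them on graded rings. No result of \cite{HO2} is
assumed.

\section{Preliminaries}

\para
Let $S$ be a scheme, $G$ an $S$-group scheme, and $X$ a \emph{standard}
$G$-scheme: $X$ is noetherian, and the projection $p_2:G\times X\to X$ is
flat of finite type. The diagram $B^M_G(X)$ of \cite[chapter~29]{ETI}
consists of the noetherian schemes $X_i=G^i\times X$ for $i=0,1,2$, and the
face maps between them. Those from $X_1$ to $X_0$ are $p_2$ and the action
$a$. An \emph{arrow} $\phi:X_j\to X_i$ is a morphism of the index category
of this diagram, identities included, and we use the same letter for the
associated morphism of schemes. All arrows are flat.

A \emph{$(G,\cO_X)$-module} $\cM$ is a sheaf of modules on the Zariski site
of this diagram. Equivalently, it is a family of $\cO_{X_i}$-modules $\cM_i$
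with structure maps $\alpha_\phi:\phi^*\cM_i\to\cM_j$ that respect
identities and composition. These modules form a Grothendieck category
$\Mod(G,X)$, with derived category $D(G,X)$. Kernels and colimits are
computed componentwise.

We call $\cM$ \emph{equivariant} if all $\alpha_\phi$ are isomorphisms. In
that case $\cM_0=0$ implies $\cM=0$. The equivariant modules with
quasi-coherent, respectively coherent, components form $\Qch(G,X)$ and
$\Coh(G,X)$. By flatness, both are closed under kernels, cokernels and
extensions, and $\Qch(G,X)$ is closed under direct limits. We write
$D_{\Coh}(G,X)$ for the complexes with cohomology in $\Coh(G,X)$, with no
boundedness condition.

A section of $\uHom(\cM,\cN)_i$ over an open set $U\subset X_i$ is a family
of linear maps
\begin{equation}\label{family.eq}
h_\phi:\cM_j|_{\phi^{-1}U}\longrightarrow\cN_j|_{\phi^{-1}U}
\qquad(\phi:X_j\to X_i)
\end{equation}
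commuting with the structure maps. Taking $h_{\id}$ defines
\[
\rho:\uHom(\cM,\cN)_i\longrightarrow\uHom_{\cO_{X_i}}(\cM_i,\cN_i).
\]

\para\label{quoted.par}
We quote four facts about a noetherian scheme $Z$ without group action.
\begin{description}
\item[(A)] For $\cM$ coherent and $\bC\in D^+_{\Coh}(Z)$, the sheaves
$\uExt^p(\cM,\bC)$ are coherent, and their formation commutes with flat base
change to another noetherian scheme \cite[II.3.3, II.5.8]{RD}.
\item[(B)] Let $\bC\in D^+_{\Coh}(Z)$ have finite injective dimension. If
the evaluation map $\bF\to R\uHom(R\uHom(\bF,\bC),\bC)$ is an isomorphism
for $\bF=\cO_Z$, then it is one for all $\bF\in D_{\Coh}(Z)$
\cite[V.2.1]{RD}.
\item[(C)] A bounded below complex of injective $\cO_Z$-modules with
quasi-coherent cohomology is homotopy equivalent to a complex of
quasi-coherent injective $\cO_Z$-modules \cite[II.7.18, II.7.19]{RD}.
\item[(D)] The Fitting ideals $0=\Fitt_{-1}\cM\subset\Fitt_0\cM\subset\cdots$
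of a coherent sheaf $\cM$ commute with base change and eventually equal
$\cO_Z$. The sheaf is locally free of rank $r$ if and only if
$\Fitt_{r-1}\cM=0$ and $\Fitt_r\cM=\cO_Z$
\cite[Corollary~20.5, Proposition~20.8]{Eisenbud}.
\end{description}
We use one fact about $G$-schemes, and only to identify the modules of
finite length.
\begin{description}
\item[(E)] Every object of $\Qch(G,X)$ is the directed union of its coherent
$(G,\cO_X)$-submodules \cite[Lemma~12.8]{ETI}.
\end{description}

\para
On any ringed site, every complex has a $K$-flat resolution, and
$\uHom(?,\cN)$ is exact when $\cN$ is injective
\cite[Cohomology on Sites]{Stacks}. Let $\bJ$ be a bounded complex of
injectives and $\bF$ any complex. Filtering $\bJ$ by the subcomplexes
$\bJ^{\ge p}$ gives a spectral sequence with
$E_1^{p,q}=\uHom(H^{-q}\bF,\bJ^p)$, hence
\begin{equation}\label{ss.eq}
E_2^{p,q}=\uExt^p(H^{-q}\bF,\bJ)\ \Longrightarrow\ \uExt^{p+q}(\bF,\bJ).
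\end{equation}
The filtration is finite, so this converges even if $\bF$ is unbounded.

\begin{lemma}\label{restriction.thm}
Let $\bJ$ be a bounded complex of injectives in $\Mod(G,X)$.
\begin{description}
\item[(i)] Each $\bJ_i$ is a complex of injective $\cO_{X_i}$-modules.
\item[(ii)] If $\cM$ is equivariant, then
$\rho:\uHom(\cM,\cN)_i\to\uHom(\cM_i,\cN_i)$ is an isomorphism for every
$\cN$.
\item[(iii)] If $\bF$ has equivariant cohomology, then
$\rho:\uHom(\bF,\bJ)_i\to\uHom(\bF_i,\bJ_i)$ is a quasi-isomorphism.
\end{description}
\end{lemma}

\begin{proof}
\textbf{(i)} The functor $(?)_i$ has the left adjoint
$\cN\mapsto(\bigoplus_{\phi:X_j\to X_i}\phi^*\cN)_j$, which is exact because
the arrows are flat.

\textbf{(ii)} A map $h_{\id}$ extends to exactly one family
(\ref{family.eq}), namely
$h_\phi=\alpha_\phi\circ\phi^*h_{\id}\circ\alpha_\phi^{-1}$.

\textbf{(iii)} By \textbf{(i)} and \textbf{(ii)}, $\rho$ is an isomorphism
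on the $E_1$ terms of the spectral sequences (\ref{ss.eq}) of the two sides.
\end{proof}

\para\label{dualizing.par}
A \emph{$G$-dualizing complex} is an object $\bI\in D_{\Coh}(G,X)$ of finite
injective dimension such that $\cO_X\to R\uHom(\bI,\bI)$ is an isomorphism
\cite[chapter~31]{ETI}. We fix one, and represent it by a bounded complex
$\bJ$ of injectives in $\Mod(G,X)$. Let
$\fD:\bF\to\uHom(\uHom(\bF,\bJ),\bJ)$ denote the evaluation map. The next
statement is \cite[(31.9)]{ETI}. We include its proof so that the argument
depends only on the facts listed above.

\begin{proposition}\label{biduality.thm}
If $\bF\in D_{\Coh}(G,X)$, then $R\uHom(\bF,\bI)\in D_{\Coh}(G,X)$ and $\fD$
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\cM\in\Coh(G,X)$. By Lemma~\ref{restriction.thm},
$\uExt^p(\cM,\bI)_i=\uExt^p(\cM_i,\bJ_i)$. Along an arrow $\phi$, the
structure map of $\uHom(\cM,\bJ)$ is
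\[
\phi^*\uHom(\cM_i,\bJ_i)\to\uHom(\phi^*\cM_i,\phi^*\bJ_i)
\to\uHom(\cM_j,\bJ_j).
\]
Since $\phi^*\cM_i\cong\cM_j$ and $\phi^*\bJ_i\to\bJ_j$ is an injective
resolution, this induces the base change map on $\uExt^p$. So
$\uExt^p(\cM,\bI)\in\Coh(G,X)$ by (A), and the first assertion follows from
(\ref{ss.eq}).

For the second, consider the square
\[
\begin{array}{ccc}
\bF_i&\xrightarrow{\ \fD_i\ }&\uHom(\uHom(\bF,\bJ),\bJ)_i\\[3pt]
\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\rho$}\\[3pt]
\uHom(\uHom(\bF_i,\bJ_i),\bJ_i)&\xrightarrow{\ \rho^*\ }&
\uHom(\uHom(\bF,\bJ)_i,\bJ_i),
\end{array}
\]
whose left side is evaluation on $X_i$. It commutes, as both routes send a
section $m$ to $h\mapsto(-1)^{|m||h|}h_{\id}(m)$. The maps $\rho$ and
$\rho^*$ are quasi-isomorphisms by Lemma~\ref{restriction.thm}. Thus the top
is a quasi-isomorphism if and only if the left side is. For $\bF=\cO_X$ the
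top is one, by the definition of $\bI$. By (B), the left side is then one
for every $\bF$.
\end{proof}

\section{The isomorphism $\fH$}

\para
Let $Y$ be a $G$-stable closed subscheme of $X$, and put $Y_i=G^i\times Y$.
Then $\phi^{-1}Y_i=Y_j$ for each arrow $\phi:X_j\to X_i$. For
$\cN\in\Mod(G,X)$, the sections of the $\cN_i$ supported in $Y_i$ form a
submodule $\uGamma_Y\cN$. We write $\uH^p_Y=R^p\uGamma_Y$, as in \cite{HO1}.

\begin{lemma}\label{support.thm}
Let $\cM,\cN\in\Mod(G,X)$.
\begin{description}
\item[(i)] The submodules $\uGamma_Y\uHom(\cM,\cN)$ and
$\uHom(\cM,\uGamma_Y\cN)$ of $\uHom(\cM,\cN)$ are equal. If $\cM$ vanishes
off $Y$, they are the whole of $\uHom(\cM,\cN)$.
\item[(ii)] If $\cN$ is injective, so is $\uGamma_Y\cN$.
\end{description}
\end{lemma}

\begin{proof}
\textbf{(i)} A family (\ref{family.eq}) lies in either submodule exactly
when each $h_\phi$ vanishes on
$\phi^{-1}(U\setminus Y_i)=\phi^{-1}U\setminus Y_j$.

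\textbf{(ii)} The extensions by zero of the sheaves
$\cM_i|_{X_i\setminus Y_i}$ form a submodule $\cM'\subset\cM$, and
$\Hom(\cM,\uGamma_Y\cN)=\Hom(\cM/\cM',\cN)$. The functor
$\cM\mapsto\cM/\cM'$ is exact, since it keeps the stalks on $Y_i$ and
replaces the others by zero.
\end{proof}

\begin{proposition}\label{H.thm}
For $\bG\in D(G,X)$, the equality of Lemma~{\rm\ref{support.thm}} induces a
natural isomorphism
\[
\fH:R\uGamma_YR\uHom(\bG,\bI)\longrightarrow R\uHom(\bG,R\uGamma_Y\bI).
\]
\end{proposition}

\begin{proof}
Represent $\bG$ by a $K$-flat complex $\bP$. For an exact complex $\bC$, the
complex $\Hom^\bullet(\bC,\uHom(\bP,\bJ))=\Hom^\bullet(\bC\otimes\bP,\bJ)$
is exact. So $\uHom(\bP,\bJ)$ is $K$-injective, and the source is
represented by $\uGamma_Y\uHom(\bP,\bJ)$. Since $\uGamma_Y\bJ$ is a bounded
complex of injectives, the target is represented by
$\uHom(\bP,\uGamma_Y\bJ)$. These two complexes are equal.
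\end{proof}

This is the map called $\fH$ in \cite[(3.15), (3.22)]{HO2}. Indeed, that map
is derived from the unique chain map compatible with the two inclusions into
$\uHom(\bP,\bJ)$.

\section{The two duality theorems}

From now on $X$ is \emph{$G$-local}, with unique minimal nonempty $G$-stable
closed subscheme $Y$. Let $\cI$ be the ideal of $Y$, and regard
$\cO_Y=\cO_X/\cI$ as an object of $\Coh(G,X)$. A \emph{$G$-ideal} is the
ideal of a $G$-stable closed subscheme. As $X$ is noetherian, every proper
$G$-ideal is contained in $\cI$.

\begin{lemma}\label{fitting.thm}
For $\cM\in\Coh(G,X)$, the sheaf $(\cM/\cI\cM)_0$ is locally free of
constant rank on $Y$. This rank, denoted $\rank\cM$, is zero only if
$\cM=0$.
\end{lemma}

\begin{proof}
Since $a^*\cM_0\cong p_2^*\cM_0$, each $\Fitt_r\cM_0$ has the same extension
to $G\times X$ along $a$ and along $p_2$, so it is a $G$-ideal. Take the
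least $r$ with $\Fitt_r\cM_0=\cO_X$. Then $\Fitt_{r-1}\cM_0\subset\cI$. By
(D), the restriction of $\cM_0$ to $Y$ is locally free of rank $r$. If
$r=0$, then $\cM_0=0$, again by (D).
\end{proof}

\begin{lemma}\label{onY.thm}
Put $\cW^p=\uExt^p(\cO_Y,\bI)$.
\begin{description}
\item[(i)] If $0\ne\cN\in\Coh(G,X)$ and $\cI\cN=0$, then
$\uExt^p(\cN,\bI)=0$ if and only if $\cW^p=0$.
\item[(ii)] There is exactly one $p$ with $\cW^p\ne0$.
\end{description}
\end{lemma}

\begin{proof}
\textbf{(i)} By Lemma~\ref{fitting.thm}, $\cN_0$ is locally isomorphic to
$\cO_Y^{\oplus r}$ with $r>0$. So the sheaf
$\uExt^p(\cN,\bI)_0=\uExt^p(\cN_0,\bJ_0)$ is locally isomorphic to
$(\cW^p_0)^{\oplus r}$. Both $\uExt^p(\cN,\bI)$ and $\cW^p$ are equivariant
by Proposition~\ref{biduality.thm}, so their vanishing can be tested on
$X_0$.

\textbf{(ii)} The $\cW^p$ are coherent and killed by $\cI$. By biduality
they are not all zero, and (\ref{ss.eq}) gives
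\[
E_2^{p,q}=\uExt^p(\cW^{-q},\bI)\ \Longrightarrow\ H^{p+q}(\cO_Y[0]).
\]
Let $s$ and $t$ be the least and greatest $p$ with $\cW^p\neq0$. By
\textbf{(i)}, the nonzero terms have $p\le t$ and $q\le-s$, and the corner
term $E_2^{t,-s}$ is nonzero. It survives to $E_\infty$, so $t-s=0$.
\end{proof}

\para
We call $\bI$ \emph{$G$-normalized} if $\cW^p=0$ for $p\ne0$. This is the
condition of \cite[(4.8)]{HO2}, because the twisted inverse image of $\bI$
on $Y$, viewed on $X$, is $R\uHom(\cO_Y,\bI)$. By Lemma~\ref{onY.thm},
\textbf{(ii)}, it can always be arranged by a shift. We assume it from now
on, and define the \emph{$G$-sheaf of Matlis} to be $\cE=\uH^0_Y(\bI)$.

\begin{proposition}\label{key.thm}
For $\cM\in\Coh(G,X)$ there are natural isomorphisms
\[
\varinjlim_n\uExt^p(\cM/\cI^n\cM,\bI)\cong\uExt^p(\cM,R\uGamma_Y\bI),
\]
and both sides vanish for $p\ne0$.
\end{proposition}

\begin{proof}
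For $p\neq0$, the functor $\uExt^p(?,\bI)$ vanishes on the quotients
$\cI^k\cM/\cI^{k+1}\cM$ by Lemma~\ref{onY.thm}, \textbf{(i)}. By the long
exact sequence, it vanishes on each $\cM/\cI^n\cM$.

Since $\uGamma_Y\bJ$ is a bounded complex of injectives, it remains to show
that the inclusion
\[
\varinjlim_n\uHom(\cM/\cI^n\cM,\bJ)\longrightarrow\uHom(\cM,\uGamma_Y\bJ)
\]
is a quasi-isomorphism. By Lemma~\ref{restriction.thm}, \textbf{(ii)}, its
$i$th component is obtained by applying termwise to $\bJ_i$ the natural map
\[
\varinjlim_n\uHom(\cM_i/\cI_i^n\cM_i,\cQ)\longrightarrow
\uHom(\cM_i,\uGamma_{Y_i}\cQ).
\]
Both sides are additive functors of $\cQ$, so they preserve homotopy
equivalences. By (C), we may therefore replace $\bJ_i$ by a complex of
quasi-coherent modules. For quasi-coherent $\cQ$ the map is bijective: on an
affine open set, a homomorphism $\cM_i\to\uGamma_{Y_i}\cQ$ has finitely
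generated image supported in $Y_i$, so the image is killed by a power of
$\cI_i$.
\end{proof}

\begin{corollary}\label{E.thm}
The module $\cE$ lies in $\Qch(G,X)$, and $\uGamma_Y\bJ$ is a bounded
complex of injectives isomorphic to $\cE$ in $D(G,X)$. For $\cM\in\Coh(G,X)$
and $p\ne0$, we have $\uExt^p(\cM,\cE)=0$.
\end{corollary}

\begin{proof}
The case $\cM=\cO_X$ of Proposition~\ref{key.thm} shows that
$\uGamma_Y\bJ$ has cohomology only in degree $0$, and that $\cE$ is a direct
limit of objects of $\Coh(G,X)$. The general case then gives the last
assertion.
\end{proof}

\para\label{length.par}
Let $\eta$ be the generic point of a component of $Y$. As in \cite{HO2}, let
$\cF$ be the full subcategory of those $\cM\in\Qch(G,X)$ that satisfy the
following equivalent conditions:
\begin{description}
\item[(a)] $\cM$ has finite length in $\Qch(G,X)$;
\item[(b)] $\cM$ is coherent and killed by a power of $\cI$;
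\item[(c)] the stalk $(\cM_0)_\eta$ has finite length over $\cO_{X,\eta}$.
\end{description}
We check the equivalence. Under (a), $\cM$ is coherent by (E), and
$\cI^n\cM=\cI^{n+1}\cM$ for some $n$. Then $\cI^n\cM=0$ by
Lemma~\ref{fitting.thm}, which is (b). Next, (b) implies (c) because
$\cO_{Y,\eta}$ is artinian. Finally, by (E) and Lemma~\ref{fitting.thm},
every nonzero object of $\Qch(G,X)$ has a nonzero stalk at $\eta$. So strict
inclusions remain strict at $\eta$, and (c) implies (a).

\begin{theorem}[Matlis duality]\label{matlis.thm}
The functor $\bD=\uHom(?,\cE)$ maps $\cF$ to $\cF$ and is exact there. The
evaluation map $\cM\to\bD\bD\cM$ is an isomorphism for $\cM\in\cF$. Hence
$\bD$ is an anti-equivalence of $\cF$ with itself.
\end{theorem}

\begin{proof}
By Corollary~\ref{E.thm}, $\bD$ is exact on $\Coh(G,X)$ and agrees there
with $R\uHom(?,\cE)$. Let $\cM\in\cF$. As $\cM$ vanishes off $Y$,
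Lemma~\ref{support.thm} gives $\uHom(\cM,\uGamma_Y\bJ)=\uHom(\cM,\bJ)$, so
\[
\bD\cM\cong R\uHom(\cM,\bI).
\]
Thus $\bD\cM$ is coherent by Proposition~\ref{biduality.thm}. It is killed
by any power of $\cI$ that kills $\cM$, so it lies in $\cF$.

The complex $\uHom(\cM,\bJ)$ also vanishes off $Y$. Applying
Lemma~\ref{support.thm} once more,
\[
\uHom(\uHom(\cM,\uGamma_Y\bJ),\uGamma_Y\bJ)=\uHom(\uHom(\cM,\bJ),\bJ),
\]
and the evaluation maps from $\cM$ to the two sides coincide. The one on the
left represents $\cM\to\bD\bD\cM$. The one on the right is a
quasi-isomorphism by Proposition~\ref{biduality.thm}.
\end{proof}

\begin{theorem}[Local duality]\label{local.thm}
Let $\bF\in D_{\Coh}(G,X)$ and put $\bG=R\uHom(\bF,\bI)$. Then
\[
\mathfrak d:R\uGamma_Y\bF\xrightarrow{\fD}R\uGamma_YR\uHom(\bG,\bI)
\xrightarrow{\fH}R\uHom(\bG,R\uGamma_Y\bI)\cong R\uHom(\bG,\cE)
\]
is an isomorphism in $D(G,X)$. For every $i\in\mathbb Z$, it yields an
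isomorphism of $(G,\cO_X)$-modules
\[
\uH^i_Y(\bF)\cong\uHom(\uExt^{-i}(\bF,\bI),\cE).
\]
\end{theorem}

\begin{proof}
The three maps are isomorphisms by Proposition~\ref{biduality.thm},
Proposition~\ref{H.thm} and Corollary~\ref{E.thm}, respectively. Now apply
(\ref{ss.eq}) to $\bG$ and $\uGamma_Y\bJ$. Each $H^{-q}\bG$ is coherent, so
$E_2^{p,q}=\uExt^p(H^{-q}\bG,\cE)$ vanishes for $p\ne0$ by
Corollary~\ref{E.thm}. Therefore
$\uExt^i(\bG,\cE)\cong\uHom(H^{-i}\bG,\cE)$, and
$H^{-i}\bG=\uExt^{-i}(\bF,\bI)$.
\end{proof}

\section{The case of graded rings}

\para
Let $G=\mathbb G_m$ and $X=\Spec A$, where $A$ is a noetherian
$\mathbb Z$-graded ring with a unique maximal proper homogeneous ideal
$\fM$. Then $X$ is $G$-local, and $\Qch(G,X)$ is the category of graded
$A$-modules. Lemma~\ref{fitting.thm} corresponds to two familiar facts: the
graded Nakayama lemma, and the freeness of graded $A/\fM$-modules. If $\bI$
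is a $G$-normalized $G$-dualizing complex and $E=\Gamma(X,\cE_0)$, then
Theorem~\ref{local.thm} gives isomorphisms of graded modules
\[
H^i_\fM(M)\cong\Hom_A(\Ext_A^{-i}(M,\bI),E)
\]
for every finite graded $A$-module $M$.

\begin{example}
Let $A=k[t,t^{-1}]$, where $k$ is a field and $\deg t=1$. Here $Y=X$, so
$\cE\cong\bI$ is a nonzero coherent module, and $E$ is projective over $A$
by Lemma~\ref{fitting.thm}. Hence
\[
\Ext^1_A(A/(t-1),E)\cong E/(t-1)E\ne0.
\]
So $E$ is not an injective $A$-module, and the vanishing in
Corollary~\ref{E.thm} fails for coherent sheaves that are not equivariant.
In the proof above, the local freeness given by Lemma~\ref{fitting.thm}
takes the place of injectivity.
\end{example}

\end{document}
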